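\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sp}{\widehat{\mathcal{S}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}

\title[A short proof of the General Adjoint Functor Theorem]{A Short Proof of the General Adjoint Functor Theorem for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

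\begin{abstract}
Nguyen, Raptis and Schrade extended Freyd's General Adjoint Functor Theorem to $\infty$-categories. We give a short proof of their theorem which uses neither cofinality nor the theory of coherent idempotents. Freyd's equalizer argument, carried out in the homotopy category, produces a single endomorphism, and the value of the left adjoint is the limit of the tower formed by this endomorphism. The proof also shows that the smallness assumption on the target $\infty$-category can be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Freyd's \emph{General Adjoint Functor Theorem} characterizes the right adjoints out of a locally small complete category: they are the continuous functors which satisfy the \emph{solution set condition} \cite{Fre, ML}. Nguyen, Raptis and Schrade proved the same for a functor $G \colon \D \to \C$ between $\infty$-categories, provided that $\C$ is $2$-locally small, i.e., that its mapping spaces are locally small \cite[Theorem 3.2.5]{NRS}. Freyd's proof does not carry over as it stands. It relies on equalizers being monomorphisms, and this fails in an $\infty$-category.

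\smallskip

In this paper we give a short proof of the theorem of \cite{NRS}, with no assumption on $\C$ (Theorem \ref{GAFT}). The task is to corepresent the functor $F = \map_{\C}(c, G(-))$ for a given object $c \in \C$. Let $w$ be the product of a solution set. The part of Freyd's argument that survives in the homotopy category yields an endomorphism $e \colon w \to w$, and we show that $F$ is corepresented by the limit of
\[
\cdots \xrightarrow{e} w \xrightarrow{e} w \xrightarrow{e} w.
\]
The key observation is that the defining property of $e$, applied to two cotensors of an object $y$, exhibits the \emph{space} $F(y)$ as a splitting of $e^* \colon \map_{\D}(w,y) \to \map_{\D}(w,y)$ up to homotopy. So $F$ is the mapping telescope of $e^*$, and the Yoneda lemma finishes the proof. The splittings are not required to be natural in $y$, and no compatibility between homotopies is ever checked.

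\smallskip

The proof in \cite{NRS} takes a different route. It shows that the slice $\infty$-categories $G_{c/}$ are complete and locally small, that a weakly initial set in $G_{c/}$ spans a coinitial subcategory (by Joyal's version of Quillen's Theorem A), and that a limit of the identity functor is an initial object. None of these steps is needed here. The later extensions to weakly complete $n$-categories \cite{NRS2} and to homotopically enriched categories \cite{BLV} also proceed through existence criteria for initial objects in slice categories, and \cite{NRS2} retains the assumption of $2$-local smallness.

\smallskip

Several of our ingredients come from earlier work. Replacing Freyd's equalizer by an idempotent is a classical idea (see \cite{FS}), and a retract argument also appears in Lurie's proof for presentable $\infty$-categories \cite[Proposition 5.5.2.7]{HTT}. The closest precedent is Shulman's construction of initial objects from weakly initial ones in homotopy type theory \cite{Sh2}; see also Isaev's initial type theorem \cite[Section 8]{Is}. Shulman equips an idempotent with an additional coherence and then applies a splitting theorem, due to Lurie \cite{HA} and in type theory to himself \cite{Sh1}, in which the splitting is a sequential limit. We use the same tower, but need neither the coherence nor the splitting theorem. Finally, the use of cotensors to pass from $\pi_0$ to whole mapping spaces is borrowed from \cite[Proposition 2.2.2]{NRS}, where the exponents are finite. Here the exponents are the two spaces that we wish to compare.

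\bigskip

Section 2 contains two criteria for a continuous functor to be corepresentable (Propositions \ref{colimitcriterion} and \ref{weakcriterion}). The first is formal, and the second carries the content of the theorem. In Section 3, we deduce Theorem \ref{GAFT} and comment on the proof.

\bigskip

\noindent \textbf{Set-theoretical preliminaries.}
As in \cite{NRS}, \emph{small} refers to a fixed Grothendieck universe $\mathbb U$. A space is \emph{essentially small} if it is equivalent to a small one, which is the case if and only if its set of components and all its homotopy groups have small cardinality. An $\infty$-category is \emph{locally small} if its mapping spaces are essentially small (see \cite[5.4.1]{HTT} for these notions). The terms \emph{complete} and \emph{continuous} refer to limits indexed by small simplicial sets.

We write $\Sp$ for the $\infty$-category of spaces which are not necessarily small. (To stay among sets, one may bound their cardinality by $2^{\mu}$, where $\mu$ bounds the sizes of $\mathbb U$, $\C$ and $\D$.) We write $[x,y]$ for the set of homotopy classes of morphisms from $x$ to $y$.

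\section{Criteria for corepresentability}

\subsection{Corepresentable functors}
Let $\D$ be an $\infty$-category. For $d \in \D$, we set $h^d = \map_{\D}(d,-) \colon \D \to \Sp$, and we call a functor \emph{corepresentable} if it is equivalent to some $h^d$. We denote the mapping spaces of $\Fun(\D,\Sp)$ by $\Nat(-,-)$. We will use the following standard facts.
\begin{itemize}
\item (Yoneda lemma) There is an equivalence $\Nat(h^d,H) \simeq H(d)$, natural in $d \in \D$ and in $H \colon \D \to \Sp$ \cite[5.8]{Cis}.
\item The functor $h^d$ preserves all limits which exist in $\D$ \cite[Proposition 5.1.3.2]{HTT}.
\item Small colimits in $\Fun(\D,\Sp)$ exist and are computed pointwise \cite[Corollary 5.1.2.3]{HTT}.
\end{itemize}

Our first criterion is well known, at least for ordinary and enriched categories (cf.\ \cite[4.8]{Ke}).

\begin{prop}\label{colimitcriterion}
Let $p \colon K \to \D$ be a small diagram with limit $x$, and let $F$ be the colimit of the diagram $K^{\op} \to \Fun(\D,\Sp)$, $k \mapsto h^{p(k)}$. If $F$ is continuous, then $F \simeq h^x$.
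\end{prop}
\begin{proof}
The limit cone induces a cocone $(h^{p(k)} \to h^x)_k$, and hence a morphism $\iota \colon F \to h^x$. For any $H \colon \D \to \Sp$, the Yoneda lemma identifies
\[
\iota^* \colon \Nat(h^x,H) \longrightarrow \Nat(F,H) \simeq \lim_k \Nat(h^{p(k)},H)
\]
with the canonical map $H(x) \to \lim_k H(p(k))$. Thus $\iota^*$ is an equivalence whenever $H$ is continuous. Both $F$ and $h^x$ belong to the full subcategory of continuous functors, so $\iota$ is an equivalence by the Yoneda lemma in this subcategory.
\end{proof}

\subsection{Weakly universal elements}
Let $F \colon \D \to \Sp$ be a functor. Given $f \in [w,y]$ and $u \in \pi_0 F(w)$, we write $f \cdot u \in \pi_0 F(y)$ for the image of $u$ under $F(f)$.

\begin{defn}
An element $u \in \pi_0F(w)$ is \emph{weakly universal} if the map
\[
[w,y] \to \pi_0 F(y), \qquad f \mapsto f \cdot u,
\]
is surjective for every $y \in \D$.
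\end{defn}

\begin{prop}\label{weakcriterion}
Let $\D$ be a locally small complete $\infty$-category and let $F \colon \D \to \Sp$ be a continuous functor with a weakly universal element $u \in \pi_0F(w)$. Then $F$ is corepresentable.
\end{prop}

The proof is in Subsection \ref{proof-of-criterion}. It uses two familiar constructions, which we review first.

\subsection{Reminder about cotensors and telescopes}
Suppose that $\D$ is complete. For $y \in \D$ and a small space $K$, the \emph{cotensor} $y^K$ is the limit of the constant $K$-diagram at $y$. The limit of the constant $K$-diagram at a space $X$ is $\map(K,X)$. Hence for continuous functors $H \colon \D \to \Sp$ there is a bijection
\begin{equation}\label{cotensor}
\pi_0 H(y^K) \cong [K, H(y)], \qquad \text{natural in } H.
\end{equation}

Let $N$ be the $1$-dimensional simplicial set $0 \to 1 \to 2 \to \cdots$. An $N$-diagram is just a sequence of composable morphisms. A cocone on it consists of one morphism for each vertex and one homotopy for each edge, subject to no further conditions. The colimit of an $N$-diagram of spaces is its mapping telescope. Up to equivalence, this depends only on the homotopy classes of the maps and is unchanged by passing to a subsequence.

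\begin{lem}\label{telescope}
Let $\varepsilon \colon M \to M$, $\varphi \colon M \to Z$ and $\sigma \colon Z \to M$ be maps of spaces such that $\varphi\sigma \simeq \id_Z$ and $\sigma\varphi \simeq \varepsilon$. Then any cocone on
$M \xrightarrow{\varepsilon} M \xrightarrow{\varepsilon} \cdots$
with vertex $Z$ and all components equal to $\varphi$ is a colimit cocone.
\end{lem}
\begin{proof}
The telescope $T$ of $\varepsilon$ is also the telescope of
\[
M \xrightarrow{\varphi} Z \xrightarrow{\sigma} M \xrightarrow{\varphi} Z \xrightarrow{\sigma} \cdots.
\]
The subsequence formed by the copies of $Z$ consists of equivalences. So the composite $Z \xrightarrow{\sigma} M \to T$, through the second copy of $M$, is an equivalence. Composing it with the map $T \to Z$ defined by the cocone gives $\varphi\sigma \simeq \id_Z$. Hence $T \to Z$ is an equivalence.
\end{proof}

\subsection{Proof of Proposition \ref{weakcriterion}}\label{proof-of-criterion}
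Let $\D$, $F$ and $u$ be as in the statement. By the Yoneda lemma, $u$ determines a natural transformation $\varphi \colon h^w \to F$, which induces $f \mapsto f\cdot u$ on components. We need two lemmas. The first is Freyd's argument, and the equations between morphisms in it are meant in the homotopy category $\h\D$.

\begin{lem}\label{freyd}
There is $e \in [w,w]$ with $e \cdot u = u$ such that for all $y \in \D$ and $f,g \in [w,y]$,
\[
f \cdot u = g \cdot u \quad \Longrightarrow \quad fe = ge.
\]
\end{lem}
\begin{proof}
Consider the small set $I = \{ t \in [w,w] \mid t \cdot u = u\}$. We claim that
\begin{equation}\label{equalize}
\text{if } f \cdot u = g \cdot u, \text{ then } ft = gt \text{ for some } t \in I.
\end{equation}
Let $i \colon v \to w$ be an equalizer in $\D$ of representatives of $f$ and $g$. A point of $F(w)$ representing $u$, together with a path between its images under $F(f)$ and $F(g)$, defines a point of the homotopy equalizer of these two maps, which is $F(v)$. So $u = i \cdot u'$ for some $u' \in \pi_0F(v)$. Weak universality gives $r \in [w,v]$ with $u' = r \cdot u$, and $t = ir$ satisfies \eqref{equalize}.

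Now consider the two morphisms $w \to \prod_{t \in I} w$ with components $(t)_{t \in I}$ and $(\id_w)_{t \in I}$. They agree on $u$, because $\pi_0F$ preserves small products. Applying \eqref{equalize} to this pair, we find $e \in I$ such that $te = e$ for every $t \in I$. Finally, if $f \cdot u = g \cdot u$ and $t$ is as in \eqref{equalize}, then $fe = fte = gte = ge$.
\end{proof}

\begin{lem}\label{section}
For every $y \in \D$, the space $F(y)$ is essentially small and the map $\varphi_y \colon h^w(y) \to F(y)$ has a section up to homotopy.
\end{lem}
\begin{proof}
Let $K$ be a small space. By \eqref{cotensor}, the surjectivity of $[w,y^K] \to \pi_0F(y^K)$ says that every map $K \to F(y)$ factors through $\varphi_y$ up to homotopy. Once $F(y)$ is known to be essentially small, we obtain the section by taking $K \simeq F(y)$.

The set $\pi_0F(y)$ is a quotient of $[w,y]$, so it has small cardinality. Choose a small cardinal $\kappa$ larger than the cardinality of every homotopy group of $h^w(y)$. Suppose that some group $\pi_n(F(y),z)$ had $\kappa$ distinct elements. These would define a map $K \to F(y)$ from a wedge of $\kappa$ spheres whose image on $\pi_n$ has at least $\kappa$ elements. This is impossible, since the map factors through $h^w(y)$ up to homotopy. Hence $F(y)$ is essentially small.
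\end{proof}

\noindent \textbf{Proof of Proposition \ref{weakcriterion}.}
Let $e \colon w \to w$ represent the class given by Lemma \ref{freyd}. Since $e \cdot u = u$, the Yoneda lemma gives a homotopy $\varphi \circ e^* \simeq \varphi$ of natural transformations. Using this homotopy for every edge of $N$, we obtain a cocone on
\[
h^w \xrightarrow{e^*} h^w \xrightarrow{e^*} h^w \xrightarrow{e^*} \cdots
\]
with vertex $F$ and all components equal to $\varphi$. We show that it is a colimit cocone, which can be checked at each object $y \in \D$.

Fix $y$ and put $M = h^w(y)$ and $Z = F(y)$. We write again $\varphi \colon M \to Z$ and $e^* \colon M \to M$ for the components at $y$. By Lemma \ref{section}, there is a map $s \colon Z \to M$ with $\varphi s \simeq \id_Z$. The two maps $s\varphi, \id_M \colon M \to M$ then become homotopic after composition with $\varphi$. Since $M$ is essentially small, \eqref{cotensor} applies with $K \simeq M$, and these two maps correspond to classes $f, g \in [w,y^M]$ with $f \cdot u = g \cdot u$. By Lemma \ref{freyd}, we have $fe = ge$, which translates back to $e^* s \varphi \simeq e^*$. Thus $\sigma = e^* s$ satisfies
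\[
\sigma\varphi \simeq e^* \qquad \text{and} \qquad \varphi\sigma \simeq \varphi s \simeq \id_Z,
\]
and Lemma \ref{telescope} shows that the cocone is a colimit cocone at $y$.

By Proposition \ref{colimitcriterion}, $F$ is therefore corepresented by the limit of the tower $\cdots \xrightarrow{e} w \xrightarrow{e} w$. \qed

\section{The general adjoint functor theorem}

\subsection{Recollections about adjoint functors}
Let $G \colon \D \to \C$ be a functor between $\infty$-categories. For $c \in \C$, we set
\[
F_c = \map_{\C}(c, G(-)) \colon \D \to \Sp.
\]
The functor $G$ has a left adjoint if and only if $F_c$ is corepresentable for every $c \in \C$ \cite[Proposition 6.1.11]{Cis}. In this case, $G$ is continuous \cite[Proposition 5.2.3.5]{HTT}.

\begin{defn}
The functor $G$ satisfies the \emph{solution set condition} if for every $c \in \C$ there is a small family of morphisms $(u_j \colon c \to G(d_j))_{j \in J}$ such that every morphism $c \to G(y)$ is homotopic to $G(f) \circ u_j$ for some $j \in J$ and some $f \colon d_j \to y$.
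\end{defn}

A triangle in $\C$ commutes up to homotopy exactly when it bounds a $2$-simplex. So the condition says that the $u_j$ form a small weakly initial set in $G_{c/}$, which is how it is phrased in \cite[Definition 3.2.1]{NRS}.

\subsection{The main result}
When $\C$ is $2$-locally small, the following is \cite[Theorem 3.2.5]{NRS}.

\begin{thm}[GAFT]\label{GAFT}
Let $\D$ be a locally small complete $\infty$-category and let $\C$ be any $\infty$-category. A functor $G \colon \D \to \C$ has a left adjoint if and only if it is continuous and satisfies the solution set condition.
\end{thm}
\begin{proof}
If $G$ has a left adjoint $L$, then $G$ is continuous, and the unit $c \to GL(c)$ by itself is a solution set for $c$.

For the converse, fix $c \in \C$. The functor $F_c = h^c \circ G$ is continuous. Choose a solution set $(u_j \colon c \to G(d_j))_{j \in J}$ and put $w = \prod_{j} d_j$. Then
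\[
u = (u_j)_{j} \in \prod_j \pi_0F_c(d_j) \cong \pi_0F_c(w)
\]
is weakly universal, since $f \cdot u_j = (f \circ \mathrm{pr}_j) \cdot u$ for every $f \colon d_j \to y$. By Proposition \ref{weakcriterion}, $F_c$ is corepresentable. Hence $G$ has a left adjoint.
\end{proof}

\begin{remark}
The counting argument in Lemma \ref{section} serves only to remove the assumption on $\C$. If $\C$ is $2$-locally small, then $F_c(y)$ is a locally small space with a small number of components, and so it is essentially small for that reason alone.
\end{remark}

\begin{remark}
For the constant functor $F = \ast$, Proposition \ref{weakcriterion} says that a locally small complete $\infty$-category with a weakly initial object has an initial object. Since the product of a small weakly initial set is a weakly initial object, this recovers \cite[Proposition 2.3.2]{NRS}.
\end{remark}

\begin{remark}
The morphism $e$ is idempotent in $\h\D$. This alone would not suffice to split it, since there are homotopy idempotents of spaces which do not split \cite{FH}. The proof avoids the problem because a splitting of $e^*$ on $\map_{\D}(w,y)$ is at hand from the start, namely the space $F(y)$.
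\end{remark}

\begin{example}
Freyd's equalizer cannot take the place of the tower. Let $\D$ be the $\infty$-category of small spaces and let $F$ be the inclusion, which is corepresented by the point. The unique element of $\pi_0(S^1)$ is weakly universal, and $I = [S^1,S^1] \cong \mathbb Z$. The equalizer of the two morphisms $S^1 \to \prod_{I} S^1$ in the proof of Lemma \ref{freyd} is the homotopy fiber of $z \mapsto (z^{n-1})_{n \in \mathbb Z}$, which has uncountably many components. On the other hand, $e$ is null-homotopic, and the limit of its tower is a point.
\end{example}

\end{document}
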